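# Cichoń's diagram from one iteration lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoszyński, Judah and Shelah completed the proof that every assignment of $\aleph_1$ and $\aleph_2$ compatible with Cichoń's diagram is consistent. We give a short uniform proof. All 23 models come from one construction, and all upper bounds come from one iteration lemma, which we prove.

## 1. Introduction

Let $\mathcal N$ and $\mathcal M$ be the null and meager ideals. Two of the ten cardinals in Cichoń's diagram are determined by the others:
$$\operatorname{add}(\mathcal M)=\min\{\mathfrak b,\operatorname{cov}(\mathcal M)\},\qquad \operatorname{cof}(\mathcal M)=\max\{\mathfrak d,\operatorname{non}(\mathcal M)\}.$$
Call the other eight *basic*. The diagram orders them with $\operatorname{add}(\mathcal N)$ at the bottom, $\operatorname{cof}(\mathcal N)$ at the top, and between them the zigzag
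$$\operatorname{cov}(\mathcal N)\le\operatorname{non}(\mathcal M)\ge\mathfrak b\le\mathfrak d\ge\operatorname{cov}(\mathcal M)\le\operatorname{non}(\mathcal N).$$
This partial order has 23 upward closed subsets.

**Theorem.** *Assume CH, and let $U$ be an upward closed set of basic cardinals. There is a cardinal-preserving extension in which $\mathfrak c=\aleph_2$, the cardinals in $U$ equal $\aleph_2$, and the other basic cardinals equal $\aleph_1$.*

The ten sentences considered in [BJS] say that the respective cardinals equal $\mathfrak c$. So every combination of them allowed by the diagram and the two equations is consistent relative to ZFC.

### Previous proofs

The theorem is due to Bartoszyński, Judah and Shelah [BJS], who supplied the last five models after work of Miller [Mi], Judah and Shelah [JS], and others. For those five models they use five separate preservation results, concerning unbounded reals, dominating reals, random reals, Cohen reals and outer measure. Three of these results are quoted, as is a creature forcing of Blass and Shelah.

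The simplest complete account I know is [BJ, Chapters 6 and 7], outlined in [Ba3]. It treats the models one at a time, uses both finite and countable support, and needs several preservation theorems.

### What is new

The contribution is the proof.

* All eight upper bounds are expressed in one form (§2). In particular, $\operatorname{cov}(\mathcal N)$ and $\operatorname{cov}(\mathcal M)$ need no iteration theory of their own.
* For this form, preservation under iteration takes little more than the usual proof that properness is preserved (§3). The proof needs neither tuples of interpretations nor the inconsistent decreasing sequences used in the general theorem [Go, GK].
* Four single-step arguments (§5) cover every required pair of a forcing and a cardinal. No model is treated separately, and none is quoted.

Several ideas are borrowed. Attaching a forcing to each cardinal follows [Ba3]. Lemma 2 is a variant of Shelah's preservation method [Sh, Go, GK], and our "requests" are modelled on property $\star_4$ of [JS, BJS]. Trees with norms come from Shelah's work; see [BJS, RS]. Lemma 7 uses Shelah's idea of strong properness. Lemma 9 combines the averaging argument of [BJS] with a recursion known for Laver forcing; see [Pa, Za]. The collapse in Lemma 10 is a device from [BJS]; see also [KS].

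### Background

Stronger conditions are smaller. The letter $N$ denotes a countable elementary submodel of a sufficiently large $H(\chi)$ containing the forcing under discussion, and $\mu$ is Lebesgue measure. We use the following standard facts.

**(A) Slaloms** [Ba1, Ba2; see CM]. Let $H\in\omega^\omega$ tend to infinity. An $H$-slalom is a sequence of sets $S(n)\subseteq\omega$ with $|S(n)|\le H(n)$. It *captures* $y\in\omega^\omega$ if $y(n)\in S(n)$ for almost all $n$.

* Any fewer than $\operatorname{add}(\mathcal N)$ functions are captured by one $H$-slalom.
* The least number of $H$-slaloms needed to capture all functions is $\operatorname{cof}(\mathcal N)$.
* With "infinitely many $n$" in place of "almost all $n$", that number is $\operatorname{non}(\mathcal M)$.

**(B) Proper forcing** [Go, Sh]. We use the basic properties of generic conditions, of the models $N[G]$, and of the quotients $P_\beta/G_\alpha=\{p\in P_\beta:p{\restriction}\alpha\in G_\alpha\}$. Over CH, a countable support iteration of length $\omega_2$ of proper forcings of size at most $\mathfrak c$, each adding a real, preserves cardinals and forces $\mathfrak c=\aleph_2$. Any $\aleph_1$ reals of the extension lie in one intermediate model.

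**(C) Classical forcings** [BJ]. Cohen, random and amoeba forcing are ccc. Random forcing is $\omega^\omega$-bounding. Amoeba forcing makes the union of the ground-model Borel null sets null. Sacks forcing is proper, and for every $y\in\omega^\omega$ in its extension there is a ground-model $(n+1)$-slalom $S$ with $y(n)\in S(n)$ for all $n$.

## 2. Tests and witnesses

Define recursively
$$h(n)=(n+2)\prod_{i<n}|Y_i|,\qquad f(n)=2^{n+1}h(n)^n,\qquad c_n=2^{f(0)+\dots+f(n)},$$
where $Z_n$ is the set of integers $0\le z<2^{n+1}c_n^n$, and $Y_n$ is the set of $c_n^n$-element subsets of $Z_n$. Then $|Y_n|\ge c_n^n$. Also $c_n\ge4^{n+1}$, so $\prod_n(1-1/c_n)\ge1/2$.

We use four classes of *tests* $a=\langle a(n):n<\omega\rangle$. For $k\ge1$, a *$k$-test* of each class is defined as follows.

* **Finite:** each $a(n)$ is a finite subset of $\omega$. Here $k$ plays no role.
* **Narrow:** $a(n)\subseteq\omega$ and $|a(n)|\le h(n)^k$.
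* **Bounded:** $a(n)\subseteq f(n)$ and $|a(n)|\le h(n)^k$.
* **Null:** $a(n)\subseteq2^\omega$ is clopen and $\mu(a(n))\le k2^{-n}$.

Unions and inclusions of tests are coordinatewise. In each class, the union of a $k$-test and a $k'$-test is a $(k+k')$-test. A *name for a test* always means a name forced to be a $k$-test for one fixed $k$. Every test in $N[G]$ has such a name in $N$.

For a basic cardinal $\mathfrak x$, an *$\mathfrak x$-witness* is a sequence $W=\langle W_n\rangle$ as in the following table. The table also assigns to $\mathfrak x$ a class of tests and one of two modes.

| Tests | $W_n$ | Pointwise mode | Tail mode |
|---|---|---|---|
| finite | a cofinite subset of $\omega$ | $\mathfrak b$ | $\mathfrak d$ |
| narrow | $\omega$ minus at most $h(n)^n$ points | $\operatorname{non}(\mathcal M)$ | $\operatorname{cof}(\mathcal N)$ |
| bounded | $f(n)$ minus at most $h(n)^n$ points | $\operatorname{cov}(\mathcal N)$ | |
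| bounded | $\{w(n)\}$, where $w(n)<f(n)$ | $\operatorname{add}(\mathcal N)$ | $\operatorname{cov}(\mathcal M)$ |
| null | $\{x\}$, for one fixed $x\in2^\omega$ | | $\operatorname{non}(\mathcal N)$ |

We say that $W$ *passes $a$ at $m$* if

* in pointwise mode, $a(m)\cap W_m=\emptyset$;
* in tail mode, $a(n)\cap W_n=\emptyset$ for all $n\ge m$.

It *passes $a$* if it does so at infinitely many $m$. It *passes $N$* if it passes every test of its class in $N$.

For a null test $a$, the set $\limsup_n a(n)$ is null. Conversely, every null set lies in such a set: cover each of its points infinitely often by a sequence of basic sets of total measure at most 1, and group these into finite blocks. Hence the witness given by $x$ passes $N$ exactly when $x$ is random over $N$.

**Lemma 1.** *Let $\mathfrak x$ be basic.*

1. *Every $N$ is passed by some $\mathfrak x$-witness.*
2. *If every test is passed by a member of a family $\mathcal W$ of $\mathfrak x$-witnesses, then $\mathfrak x\le|\mathcal W|$.*

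*Proof.* For $\operatorname{non}(\mathcal N)$, both parts follow from the preceding paragraph. Consider the other cardinals.

(1) List the tests in $N$ as $a_0,a_1,\dots$, and put $S(n)=\bigcup_{i<j(n)}a_i(n)$, where $j(n)\to\infty$. For narrow and bounded tests, let $j$ grow so slowly that $|S(n)|\le h(n)^n<f(n)$. Let $W_n$ be the complement of $S(n)$ in $\omega$ or $f(n)$, or one point of that complement, as the table requires.

(2) Consider the tests $a(n)=\{y(n)\}$. They give the claim directly for $\mathfrak b$ and $\mathfrak d$, and by (A) for $\operatorname{non}(\mathcal M)$ and $\operatorname{cof}(\mathcal N)$. For $\operatorname{cov}(\mathcal N)$, they show that the null sets $\{y:\exists^\infty n\ y(n)\notin W_n\}$ cover $\prod_nf(n)$. For $\operatorname{cov}(\mathcal M)$, they show that the meager sets $\{y:\forall^\infty n\ y(n)\ne w(n)\}$ cover it.

Finally, let $\mathfrak x=\operatorname{add}(\mathcal N)$. If $|\mathcal W|<\mathfrak x$, one $h$-slalom $S$ captures all the corresponding functions $w$. Then no member of $\mathcal W$ passes the test $\langle S(n)\cap f(n)\rangle$. ∎

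## 3. The iteration lemma

Fix a basic cardinal $\mathfrak x$, with its class of tests. Let $W$ be an $\mathfrak x$-witness passing $N$.

A condition is *good* if it is $N$-generic and forces that $W$ passes $N[G]$.

A *request* is a sequence $R=\langle p_m,\dot a_m:m\ge l\rangle$ of conditions and names for $k$-tests, with $k$ independent of $m$. A generic filter $G$ *fulfils* $R$ if, for some $m\ge l$, we have $p_m\in G$ and $W$ passes $\dot a_m[G]$ at $m$.

**Definition.** A forcing *preserves $\mathfrak x$-witnesses* if, for all such $N,W$ and every request $R\in N$, some good condition forces that $R$ is fulfilled.

**Lemma 2.** *Suppose every iterand of a countable support iteration is forced to be proper and to preserve $\mathfrak x$-witnesses. Then every test in the final extension is passed by a ground-model $\mathfrak x$-witness.*

*Proof.* Fix $N$ containing the iteration, and $W$ passing $N$. We prove the following for $\alpha<\beta$ in $N$, by induction on $\beta$.

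> $(*)$ Suppose $q\in P_\alpha$ is good and forces that $\dot R\in N[G_\alpha]$ is a request for $P_\beta/G_\alpha$. Then some good $q^+\in P_\beta$ with $q^+{\restriction}\alpha=q$ forces that $\dot R$ is fulfilled.

This suffices. Given a condition $p$ and a name $\dot a$ for a test, choose $N$ containing them, and choose $W$ by Lemma 1. Apply $(*)$ with $\alpha=0$ to the constant request $\langle p,\dot a\rangle$. The resulting condition forces that $p\in G$ and that $W$ passes $\dot a$.

**Splitting a request.** Call a $k$-test $b$ a *guess* for $\dot a$ below $p$ if, for every $n$, some extension of $p$ forces $\dot a{\restriction}n=b{\restriction}n$. Every name for a $k$-test has a guess below every condition: decide its coordinates one after another.

Let $\alpha<\gamma<\beta$ be in $N$, and let $R=\langle p_m,\dot a_m\rangle\in N[G_\alpha]$ be a request for $P_\beta/G_\alpha$. In $N[G_\alpha]$, choose $P_\gamma/G_\alpha$-names $\dot b_m$ for $k$-tests such that $p_m{\restriction}\gamma$ forces that $\dot b_m$ is a guess for $\dot a_m$ below $p_m$ in $P_\beta/G_\gamma$. Call the request $\langle p_m{\restriction}\gamma,\dot b_m\rangle$ the *projection* of $R$ to $\gamma$.

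Suppose $G_\gamma$ fulfils the projection at index $m$. Thus $p_m\in P_\beta/G_\gamma$, and $W$ passes $b_m$ at $m$. In $N[G_\gamma]$, choose for each $n>m$ a condition $r_n\le p_m$ in $P_\beta/G_\gamma$ forcing $\dot a_m{\restriction}n=b_m{\restriction}n$. A *continuation* of $R$ is a request
$$\langle r_n,\ \dot a_m\cup\dot e:n>m\rangle\in N[G_\gamma],$$
where $\dot e\in N$ is any $P_\beta$-name for a test. We may take all the $r_n$ in any prescribed dense set $D\in N$ of $P_\beta$.

If $G_\beta$ fulfils a continuation at index $n$, then it fulfils $R$ at index $m$. Indeed, $a_m$ agrees below $n$ with $b_m$, which is passed at $m$, and $a_m$ itself is passed at $n$.

**Successor step.** Let $\beta=\gamma+1$. If $\alpha=\gamma$, apply the hypothesis on the iterand to $N[G_\gamma]$ in $V[G_\gamma]$, and append to $q$ a name for the resulting condition. If $\alpha<\gamma$, first fulfil the projection to $\gamma$ by induction. Then fulfil a continuation by the case just proved.

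**Limit step.** Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $N$, cofinal in $N\cap\beta$. List the dense subsets of $P_\beta$ in $N$ as $D_j$, and the $P_\beta$-names for tests in $N$ as $\dot e_j$.

Start with $q_0=q$ and $\dot R_0=\dot R$. Given $q_j$ and $\dot R_j$, the induction hypothesis gives a good $q_{j+1}\in P_{\alpha_{j+1}}$, with $q_{j+1}{\restriction}\alpha_j=q_j$, forcing that the projection of $\dot R_j$ to $\alpha_{j+1}$ is fulfilled. Let $\dot R_{j+1}$ name a continuation formed with $D_j$ and $\dot e_j$. Put $q^+=\bigcup_jq_j$, extended trivially to $\beta$.

Let $G_\beta$ be generic and contain $q^+$. Let $m_j$ be the index at which $R_j$ was continued. Write $p^j,a^j,b^j$ for the condition, the value of the test name, and the guess at that index. By construction:

* $m_j<m_{j+1}$ and $a^{j+1}=a^j\cup e_j$;
* $p^j{\restriction}\alpha_{j+1}\in G_{\alpha_{j+1}}$, and $W$ passes $b^j$ at $m_j$;
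* $p^{j+1}\le p^j$ belongs to $D_j$ and forces, in $P_\beta/G_{\alpha_{j+1}}$, that $a^j$ agrees with $b^j$ below $m_{j+1}$.

Each $p^j$ lies in $N[G_{\alpha_j}]\cap P_\beta=N\cap P_\beta$, so its support is contained in $\sup_i\alpha_i$. Its restriction to every $\alpha_i$ lies in $G_{\alpha_i}$. Hence $p^j\in G_\beta$, and $G_\beta$ meets every $D_j\cap N$.

We claim that $W$ passes $a^j$ at $m_j$ for every $j$. In pointwise mode, this follows from $a^j(m_j)=b^j(m_j)$. In tail mode, let $n\ge m_j$, and take $i\ge j$ with $m_i\le n<m_{i+1}$. Then $a^j(n)\subseteq a^i(n)=b^i(n)$, which misses $W_n$.

Taking $j=0$ shows that $R$ is fulfilled. Moreover, $W$ passes $e_j$ at every $m_i$ with $i>j$. So $q^+$ is good. ∎

## 4. Tree forcings

We use three systems of sets $X_n$ with submeasures $\varphi_n$.

* **I.** $X_n=\omega$, and $\varphi_n(A)$ is $0$, $1$ or $\infty$ according as $A$ is empty, finite and nonempty, or infinite.
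* **II.** $X_n=Y_n$, and $\varphi_n(A)=|A|$.
* **III.** $X_n=Y_n$, and $\varphi_n(A)$ is the least size of a subset of $Z_n$ contained in no member of $A$.

Each $\varphi_n$ is monotone and subadditive; for III, take the union of two witnessing subsets. It is at least 1 on nonempty sets, and $\varphi_n(X_n)\ge c_n^n$.

Consider nonempty trees $T\subseteq\bigcup_n\prod_{i<n}X_i$ without terminal nodes. For $s\in T$ of length $n$, let $T_s$ consist of the nodes comparable with $s$. Define the successor set and the *norm* of $s$ by
$$\operatorname{succ}_T(s)=\{i:s^\frown i\in T\},\qquad \|s\|_T=\log_{c_n}\varphi_n(\operatorname{succ}_T(s)).$$

Each system gives two forcings, ordered by inclusion.

* The **lim forcing** consists of the trees whose norms tend to infinity along every branch.
* The **limsup forcing** consists of the trees whose norms are unbounded along every branch.

For system I these are equivalent to Laver and Miller forcing. In all cases the generic filter determines a branch through all its members.

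A subset of $\operatorname{succ}_T(s)$ is *big* if its submeasure is at least $\varphi_n(\operatorname{succ}_T(s))/c_n$. A *trimming* of $T$ is a subtree each of whose nodes keeps a big set of successors. Norms drop by at most 1, so a trimming of a condition is a condition. We need two observations.

**(a)** If $\|s\|_T\ge j+1$ and $\varphi_n(A)\le c_n^j$, then $\operatorname{succ}_T(s)\setminus A$ is big. This follows from subadditivity.

**(b)** For every $j$, a lim condition has arbitrarily long nodes $s$ such that all nodes $t\supseteq s$ have norm at least $j+1$. Otherwise some branch would have infinitely many norms below $j+1$.

**Lemma 3.** *Let $\langle A_n\rangle$ be a ground-model sequence with $\varphi_n(A_n)\le c_n$. The generic branch $y$ satisfies $y(n)\notin A_n$ for almost all $n$ in the lim case, and for infinitely many $n$ in the limsup case.*

*Proof.* In the lim case, use (b) to pass to some $T_s$ with all norms at least 2 from $s$ on. Then delete the successors in $A_n$ from there on, using (a). In the limsup case, go to an arbitrarily long node of norm at least 2 and choose a successor outside $A_n$. ∎

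A *front* of a tree is an antichain met by every branch. By absoluteness of well-foundedness, a front remains a front in every extension.

**Lemma 4 (fusion).** *Let $Q$ be one of these forcings and $T\in Q\cap N$. For $j<\omega$, let $E_j=D_j\cap N$, where $D_j\in N$ is dense open. There are $S\le T$ and fronts $F_j$ of $S$ such that, for each $t\in F_j$, the tree $S_t$ is contained in a member of $E_j$. In the limsup case, the $E_j$ may be arbitrary dense subsets of $Q\cap N$.*

In particular, $S$ forces that $G$ meets every $E_j$. So $Q$ is proper.

*Proof.* Call $(s,R)$ a *$j$-pair* if $R=R_s$ is a condition and, in the lim case, all nodes $t\supseteq s$ of $R$ have norm at least $j+1$.

Given a $j$-pair $(s,R)\in N$, we find a well-founded tree $A$ of nodes of $R$, with root $s$ and more than one node, such that:

* each leaf $t$ carries a $(j+1)$-pair $(t,R^t)$ with $R^t\le R$ and $R^t\in E_j$;
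* on each path from $s$ to a leaf, every nonleaf node (lim case), or some nonleaf node (limsup case), has norm at least $j$ in $A$.

In the limsup case, go from $s$ to a node of norm at least $j$. Take all its immediate successors $t$ as leaves, and extend each $R_t$ into $E_j$.

In the lim case, work in $N$. Call $t\supsetneq s$ a *target* if there is a $(j+1)$-pair $(t,R')$ with $R'\le R$ and $R'\in D_j$. Generate a set $K\subseteq R$ by transfinite induction: start with the targets, and add $t$ whenever
$$\varphi_{|t|}\{i:t^\frown i\in K\}\ge c_{|t|}^j.$$
Suppose $s\notin K$. By (a), $R$ has a trimming none of whose nodes above $s$ lies in $K$. Extend this trimming into $D_j$ and apply (b). This produces a target outside $K$, a contradiction. So $s\in K$. To obtain $A$, start at $s$, keep at each node the successors that entered $K$ earlier than it did, and stop at targets. By elementarity, the $R^t$ can be chosen in $N$.

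Now start with a $0$-pair $(s,T_s)$ and perform this step with $j=0$. Perform it with $j=1$ at every leaf, and so on. Let $S$ be the downward closure of all nodes used, and let $F_j$ be the set of leaves from round $j$. Every branch of $S$ meets every $F_j$. The second requirement on $A$ therefore makes $S$ a condition. Finally, $S_t\subseteq R^t$ for $t\in F_j$. ∎

**Lemma 5.** *For each tree forcing, every bounded $k$-test in the extension is contained in a ground-model bounded $(k+1)$-test. For systems II and III, every finite test in the extension is contained in a ground-model finite test.*

*Proof.* Let $T$ be a condition and $\dot a$ a name for a test. By Lemma 4 we may assume that, for each $n$, there is a front $F_n$ such that $T_s$ decides $\dot a(n)$ for all $s\in F_n$. For bounded tests, it suffices to find $S\le T$ leaving at most $h(n)$ possible values for each $\dot a(n)$, since we can then take their union.

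*Systems II and III.* Fronts are finite by König's lemma. This proves the assertion about finite tests, and lets us take $F_n$ to be a level of height at least $n$.

Let $\dot a$ be bounded. For $n=0,1,\dots$ in turn, thin the current tree as follows. Colour its nodes in $F_n$ by the value of $\dot a(n)$, using at most $2^{f(n)}$ colours. Work down to level $n$. At each node, keep a colour class of successors of largest submeasure, and give the node that colour.

The successor set of a surviving node of length $r$ changes only in rounds $n\le r$. Its submeasure is thus divided by at most $\prod_{n\le r}2^{f(n)}=c_r$. So the final tree $S$ is a trimming. For each $s\in S$ of length $n$, the condition $S_s$ decides $\dot a(n)$, and there are at most $h(n)$ such nodes.

*System I.* Put an ultrafilter on each successor set, nonprincipal if the set is infinite. For $s$ on or above $F_n$, let $a_s(n)$ be the decided value of $\dot a(n)$. Below $F_n$, define $a_s(n)$ by well-founded recursion as the value of $a_{s^\frown i}(n)$ for ultrafilter-most $i$. This makes sense because there are finitely many possible values. For all $s$ and $j$, most immediate successors $t$ of $s$ satisfy $a_t{\restriction}j=a_s{\restriction}j$.

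Build $S$ from the root by adding one node at each step $j=1,2,\dots$. The new node is an immediate successor $t$ of a previously chosen $s$, with $a_t{\restriction}j=a_s{\restriction}j$. Arrange that each chosen node receives infinitely many successors if it has infinitely many in $T$, and one otherwise. Norms are unchanged, so $S$ is a condition. Only steps $j\le n$ can introduce a new value of $a_t(n)$. Hence $S$ leaves at most $n+1\le h(n)$ values for $\dot a(n)$. ∎

## 5. Four single-step arguments

In the preservation proofs below, $W$ passes $N$, and $\langle p_m,\dot a_m:m\ge l\rangle\in N$ is a request with names for $k$-tests.

**Lemma 6.** *Fix the finite, narrow or bounded class. Suppose $Q$ is proper and, for all $k$, every $k$-test in its extension is contained in a ground-model $(k+1)$-test. Then $Q$ preserves all witnesses for that class.*

*Proof.* In $N$, choose $r_m\le p_m$ and $(k+1)$-tests $b_m$ such that $r_m\Vdash\dot a_m\subseteq b_m$. Then
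$$b(n)=\bigcup_{l\le m\le n}b_m(n)$$
defines a $(k+2)$-test in $N$. Choose $m\ge l$ at which $W$ passes $b$. It also passes $b_m$ at $m$, so $r_m$ forces that the request is fulfilled.

Any $N$-generic $q\le r_m$ forces that each test in $N[G]$ is contained in a test in $N$. Hence $q$ is good. ∎

**Lemma 7.** *Cohen forcing and the limsup forcings preserve all witnesses of pointwise mode.*

*Proof.* In $N$, choose $r_m\le p_m$ deciding $\dot a_m(m)$, say as $b(m)$. Put $b(m)=\emptyset$ for $m<l$. Then $b\in N$ is a test, so $W$ passes it at some $m\ge l$. The condition $r_m\in N$ forces that the request is fulfilled.

Apply the same argument to constant requests. For every name $\dot e\in N$ for a test and every $i$, it shows that the conditions in $N$ forcing "$W$ passes $\dot e$ at some $n\ge i$" are dense in $Q\cap N$.

Some $q\le r_m$ forces that $G$ meets all these countably many sets, and also $D\cap N$ for every dense $D\in N$. For limsup forcings this is Lemma 4. For Cohen forcing take $q=r_m$, since $Q\subseteq N$. This $q$ is good. ∎

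**Lemma 8.** *Random forcing preserves witnesses for $\operatorname{add}(\mathcal N)$, $\operatorname{cov}(\mathcal M)$ and $\operatorname{non}(\mathcal N)$.*

*Proof.* In these cases each $W_n$ is a singleton. Let $\pi_{m,n}(z)$ be the probability that $z\in\dot a_m(n)$, conditional on $p_m$. In $N$, define
$$b(n)=\{z:\pi_{m,n}(z)>(n+2)^{-2}\text{ for some }m\in[l,n]\}.$$
Apply Fubini's theorem and Markov's inequality. For bounded tests they give $|b(n)|\le(n+2)^3h(n)^k$, so $b$ is a $(k+3)$-test. For null tests they give $\mu(b(n))\le(n+2)^3k2^{-n}$, so a real random over $N$ lies in only finitely many $b(n)$.

In either case, there are arbitrarily large $m$ such that $b(n)\cap W_n=\emptyset$ for $n=m$ (pointwise mode), or for all $n\ge m$ (tail mode). For such $m\ge l$, the probability given $p_m$ that $W$ fails to pass $\dot a_m$ at $m$ is at most
$$\sum_{n\ge m}(n+2)^{-2}<\frac1{m+1}.$$
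So some $q\le p_m$ forces that the request is fulfilled.

Apply the same estimate to the constant request $\langle 1,\dot e\rangle$, where $\dot e\in N$ names a test. It shows that $W$ passes $\dot e$ with probability 1. By the ccc, every condition is $N$-generic. Thus every condition is good. ∎

The last argument needs a fact about measure.

**Lemma 9.** *Let $T$ be a tree for system I or II. For $s\in T$, let $O_s\subseteq2^\omega$ be Borel with $\mu(O_s)\le\varepsilon$, and suppose $O_s\subseteq O_t$ whenever $s\subseteq t$. Then there are Borel sets $B_s\supseteq O_s$ with $\mu(B_s)\le2\varepsilon$ such that*
$$x\notin B_s\quad\Longrightarrow\quad\{i\in\operatorname{succ}_T(s):x\notin B_{s^\frown i}\}\text{ is big}.\tag{1}$$

*Proof.* Define Borel sets $B_s^\xi$ for $\xi<\omega_1$. Start with $B_s^0=O_s$, take unions at limits, and put
$$B_s^{\xi+1}=\bigl\{x:\{i\in\operatorname{succ}_T(s):x\notin B^\xi_{s^\frown i}\}\text{ is not big}\bigr\}.$$
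These sets increase with $\xi$, since $B_s^0\subseteq B_s^1$ and the operation is monotone. We show by induction on $\xi$ that
$$\mu(B_s^\xi)\le\varepsilon\prod_{n\ge|s|}(1-1/c_n)^{-1}\le2\varepsilon.$$
Only the successor step needs an argument. If $s$ has infinitely many successors, then $B_s^{\xi+1}=\liminf_iB^\xi_{s^\frown i}$, and Fatou's lemma applies. If it has finitely many, each point of $B_s^{\xi+1}$ belongs to at least a fraction $1-1/c_{|s|}$ of the sets $B^\xi_{s^\frown i}$, and Markov's inequality applies.

Since $T$ is countable, there is $\xi<\omega_1$ for which $\Delta=\bigcup_s(B_s^{\xi+1}\setminus B_s^\xi)$ is null. Put $B_s=B_s^\xi\cup\Delta$. ∎

**Lemma 10.** *The lim and limsup forcings of systems I and II preserve $\operatorname{non}(\mathcal N)$-witnesses.*

*Proof.* Let $Q$ be the forcing, and let the witness be given by $x$, which is random over $N$. Let $\bar N$ be the transitive collapse of $N$. We first find an extension of $\bar N$ that can enumerate the relevant objects and over which $x$ is still random.

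In $\bar N$, let $\mathbb C=\operatorname{Coll}(\omega,2^{\mathfrak c})$, and let $\mathbb B$ be random forcing. Maximal antichains of $\mathbb B$ remain maximal in extensions, so $\mathbb B$ embeds completely into $\mathbb C*\dot{\mathbb B}$ through the second coordinate. Since $\bar N[x]$ is countable, the $\mathbb B$-generic filter given by $x$ extends to a $\mathbb C*\dot{\mathbb B}$-generic filter over $\bar N$. Thus $x$ is random over some $\mathbb C$-extension $M$ of $\bar N$.

In $M$, enumerate the sets $D\cap N$ for dense open $D\in N$, and the names $\dot e_0,\dot e_1,\dots$ in $N$ for null $1$-tests. Here a name $\dot e$ is represented by the relation "$R\Vdash\dot e(n)=C$" on conditions $R\in N$, integers $n$ and clopen sets $C$. These relations form a set of size at most $2^{\mathfrak c}$ in $\bar N$.

For each $m\ge l$, construct $S^m\le p_m$ as in Lemma 4, using all the sets $D\cap N$. Each single step of that construction can be made in $\bar N$, so we can choose $\langle S^m\rangle\in M$.

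For $s\in S^m$, let $O_s^m$ be the union of the values decided for the names
$$\dot a_m(n)\quad(n\ge m),\qquad\qquad \dot e_j(n)\quad(j<\omega,\ n\ge m+j)\tag{2}$$
by conditions in $N$ that contain $S_s^m$. These conditions are pairwise compatible, so each name contributes at most one clopen set. The sets $O_s^m$ increase with $s$, and
$$\mu(O_s^m)\le\sum_{n\ge m}k2^{-n}+\sum_j\sum_{n\ge m+j}2^{-n}=(2k+4)2^{-m}.$$

Apply Lemma 9 in $M$ to obtain sets $B_s^m$. The inclusions $O_s^m\subseteq B_s^m$ and implication (1) are $\Pi^1_1$ statements about Borel codes, so they also hold in $V$. Since $\sum_m\mu(B^m_\emptyset)<\infty$ and $x$ is random over $M$, there is $m\ge l$ with $x\notin B^m_\emptyset$. By (1), $S^m$ has a trimming $S$ such that $x\notin O_s^m$ for all $s\in S$.

The condition $S$ is $N$-generic because $S\le S^m$. Each name in (2) is decided along a front of $S^m$ by conditions in $N$. So $S$ forces that $x$ lies in none of the sets named in (2). It therefore forces that the request is fulfilled and that $x$ is random over $N[G]$. ∎

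## 6. Proof of the theorem

The following table attaches a proper forcing $Q_{\mathfrak x}$ to each basic cardinal $\mathfrak x$. We abbreviate the four cardinals of pointwise mode by
$$\mathrm{Pt}=\{\operatorname{add}(\mathcal N),\operatorname{cov}(\mathcal N),\mathfrak b,\operatorname{non}(\mathcal M)\}.$$
Numbers in parentheses refer to lemmas. The hypothesis of Lemma 6 comes from Lemma 5, or from (C) for random forcing.

| $\mathfrak x$ | $Q_{\mathfrak x}$ | Witnesses preserved |
|---|---|---|
| $\operatorname{add}(\mathcal N)$ | amoeba | none needed |
| $\operatorname{cov}(\mathcal N)$ | random | $\mathfrak b,\mathfrak d$ (6); $\operatorname{add}(\mathcal N),\operatorname{cov}(\mathcal M),\operatorname{non}(\mathcal N)$ (8) |
| $\operatorname{cov}(\mathcal M)$ | Cohen | $\mathrm{Pt}$ (7) |
| $\mathfrak b$ | I, lim | $\operatorname{add}(\mathcal N),\operatorname{cov}(\mathcal N),\operatorname{cov}(\mathcal M)$ (6); $\operatorname{non}(\mathcal N)$ (10) |
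| $\mathfrak d$ | I, limsup | $\mathrm{Pt}$ (7); $\operatorname{cov}(\mathcal M)$ (6); $\operatorname{non}(\mathcal N)$ (10) |
| $\operatorname{non}(\mathcal M)$ | II, lim | $\operatorname{add}(\mathcal N),\operatorname{cov}(\mathcal N),\operatorname{cov}(\mathcal M),\mathfrak b,\mathfrak d$ (6); $\operatorname{non}(\mathcal N)$ (10) |
| $\operatorname{cof}(\mathcal N)$ | II, limsup | $\mathrm{Pt}$ (7); $\operatorname{cov}(\mathcal M),\mathfrak d$ (6); $\operatorname{non}(\mathcal N)$ (10) |
| $\operatorname{non}(\mathcal N)$ | III, limsup | $\mathrm{Pt}$ (7); $\operatorname{cov}(\mathcal M),\mathfrak d$ (6) |

In each row, the last column lists exactly the basic cardinals that are neither $\mathfrak x$ nor above $\mathfrak x$ in the diagram.

Given $U$, form a countable support iteration of length $\omega_2$ whose iterands are the forcings $Q_{\mathfrak x}$ for $\mathfrak x\in U$, each used cofinally often. If $U=\emptyset$, use Sacks forcing throughout. By (B), cardinals are preserved and $\mathfrak c=\aleph_2$.

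**Cardinals outside $U$ equal $\aleph_1$.** Suppose $U\neq\emptyset$ and $\mathfrak y\notin U$. Since $U$ is upward closed, every iterand preserves $\mathfrak y$-witnesses. By Lemma 2, every test is passed by one of the $\aleph_1$ ground-model $\mathfrak y$-witnesses. Lemma 1 gives $\mathfrak y=\aleph_1$.

If $U=\emptyset$, then Sacks forcing preserves $\operatorname{cof}(\mathcal N)$-witnesses by (C) and Lemma 6. The same argument gives $\operatorname{cof}(\mathcal N)=\aleph_1$, so all the basic cardinals equal $\aleph_1$.

**Cardinals in $U$ equal $\aleph_2$.** Let $\mathfrak x\in U$. Any $\aleph_1$ reals, including codes for Borel sets and slaloms, appear before some stage that uses $Q_{\mathfrak x}$. So it suffices to check that, after forcing with $Q_{\mathfrak x}$, the old objects do not form a family of the kind whose least size is $\mathfrak x$. This is standard for amoeba, random and Cohen forcing. For the tree forcings, apply Lemma 3 to the generic branch $y$.

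* **System I.** Take $A_n=\{0,\dots,z(n)\}$ for an old $z\in\omega^\omega$. The branch is dominating in the lim case and unbounded in the limsup case.
* **System II, lim.** Take $A_n=\{z(n)\}$. All old $z\in\prod_nY_n$ lie in the meager set $\{z:\forall^\infty n\ z(n)\ne y(n)\}$.
* **System II, limsup.** Identify $Y_n$ with a set of integers. No old slalom of width $c_n$ captures $y$, so (A) applies.
* **System III, limsup.** For an old $z\in\prod_nZ_n$, the set $A_n=\{u\in Y_n:z(n)\notin u\}$ has submeasure 1. So all old $z$ lie in $\{z:\exists^\infty n\ z(n)\in y(n)\}$. This set is null because $|y(n)|/|Z_n|=2^{-n-1}$.

These properties persist to the final model. Hence $\mathfrak x=\aleph_2$, and the theorem is proved. ∎

In particular, the five constellations constructed in [BJS] are obtained by taking $U$ to be the upward closure of, respectively,
$$\{\operatorname{non}(\mathcal M),\operatorname{non}(\mathcal N)\},\qquad\{\operatorname{non}(\mathcal M)\},\qquad\{\mathfrak b,\operatorname{cov}(\mathcal N),\operatorname{non}(\mathcal N)\},$$
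$$\{\mathfrak d,\operatorname{cov}(\mathcal N),\operatorname{non}(\mathcal N)\},\qquad\{\mathfrak d,\operatorname{non}(\mathcal M)\}.$$
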